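\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\kw[1]{\mathop{\mathtt{#1}}\nolimits}
\newcommand\bnd[3]{{#1}\mathrel{\mathtt{to}}{#2}\mathrel{\mathtt{in}}{#3}}
\newcommand\den[1]{\llbracket #1\rrbracket}
\newcommand\unit{\mathtt{unit}}
\newcommand\tint{\mathtt{int}}
\newcommand\F{\mathtt{F}}
\newcommand\U{\mathtt{U}}
\newcommand\V{\mathtt{V}}
\newcommand\T{\mathtt{T}}
\newcommand\ct{\underline\tau}
\newcommand\Val{\mathbf V}
\newcommand\Sm{\mathcal Q}
\newcommand\Z{\mathbb Z}
\newcommand\Sier{\mathbb S}
\newcommand\up{{\uparrow}}
\newcommand\vp{\mathbin{\downarrow}}
\newcommand\obs{\operatorname{obs}}
\newcommand\LP{\ensuremath{\mathrm{CBPV}(\mathtt P)}}
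\newcommand\LB{\ensuremath{\mathrm{CBPV}^-(\mathtt D,\mathtt P)}}
\newcommand\LL{\ensuremath{\mathrm{CBPV}(\mathtt D,\mathtt P)}}

\title{Full Abstraction for Probabilistic Call-by-Push-Value,
  With and Without Non-Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault-Larrecq proved that a call-by-push-value language with
probabilistic and demonic choice is fully abstract for a semantics in
continuous lattices, given three primitives: abort, parallel if, and
statistical termination testers.  We show that one operator scheme,
statistical selection, can replace all three, and that bc-domains then
suffice.  His theorem follows from ours.  We also show that none of his
three primitives can simply be dropped, and that binary suprema on
$\F\tau$ are definable exactly when $\tau$ denotes a finite poset.  This
answers the three questions he left open.  Finally, we determine the
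cost of removing non-determinism altogether.  No family of first-order
operators makes the purely probabilistic language fully abstract, while
a countable family of second-order operators does.
\end{abstract}

\section{Introduction}

What must a higher-order probabilistic language contain for its
domain-theoretic semantics to be fully abstract?  Goubault-Larrecq
\cite{GL19} gave one answer.  His call-by-push-value language \LL{} has
probabilistic choice at value types, and demonic choice and a constant
$\kw{abort}$ at computation types, which denote continuous lattices.
His main theorem is that it becomes inequationally fully abstract once
parallel if ($\kw{pifz}$) and statistical termination testers
($\bigcirc$) are added.  He asked three questions.
\begin{enumerate}
\item Is $\kw{pifz}$ definable from $\bigcirc$, or at least unnecessary
  for full abstraction?
\item Can one do without $\kw{abort}$, and use bc-domains instead of
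  lattices?
\item Are binary suprema definable on the types $\F\tau$?
\end{enumerate}
A fourth question lies behind these.  Demonic choice was introduced to
get around the Jung--Tix problem \cite{JT}, which has now been solved
\cite{CKL,XSZ}.  Is full abstraction possible with probabilistic choice
alone?

Our main positive result, Theorem~\ref{thm:fa}, is that bc-domains
suffice.  We remove $\kw{abort}$, $\kw{pifz}$ and $\bigcirc$, and add
one operator scheme, $\kw{select}$, which is given a finite list of
statistical hypotheses that cannot all be false and demonically returns
one that is not refuted.  The resulting language is fully abstract.
Since $\kw{select}$ is a macro in the language of \cite{GL19}, the
version of our theorem with $\kw{abort}$ implies the main theorem there.

The other results show that such economies cannot be pushed much
further.  The answer to the first question is no
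(Theorem~\ref{thm:pif}).  Deleting $\kw{abort}$ without compensation
destroys full abstraction, and finitely many instances of $\kw{select}$
do not restore it (Theorem~\ref{thm:abort}).  Suprema on $\F\tau$ are
definable if and only if $\den\tau$ is finite (Theorem~\ref{thm:sup}).
Without non-determinism, full abstraction fails whatever first-order
operators are added (Theorem~\ref{thm:nogo}), and holds with suitable
second-order ones (Theorem~\ref{thm:second}).  The last result is purely
denotational, and it is the only one that depends on \cite{CKL}.

\paragraph{Outline}
Sections~\ref{sec:related} and~\ref{sec:prelim} cover earlier work and
background.  Section~\ref{sec:lang} defines the languages, and
Section~\ref{sec:adeq} proves adequacy and a context lemma.  The
failures of full abstraction are in Section~\ref{sec:fail}, and the two
full abstraction theorems in Sections~\ref{sec:fa}
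and~\ref{sec:second}.  Section~\ref{sec:sup} deals with suprema, and
Section~\ref{sec:concl} concludes.

\section{Related Work}
\label{sec:related}

Call-by-push-value is due to Levy \cite{Levy}.  Proving full abstraction
by defining a basis with parallel operators goes back to Plotkin
\cite{Plotkin77}.  Statistical termination testers come from
\cite{GL15}, which treats angelic non-determinism.  The closest work is
\cite{GL19}.  We use its adequacy theorem, and we follow its plan of
defining a basis and a subbase at each type.  The new ingredient is a
third invariant, which detects families with no upper bound.

Our logical relations use $\top\top$-lifting \cite{Katsumata}, as do
those of \cite{GL19}, and belong to the tradition of Sieber's
\cite{Sieber}.  The proof of the context lemma adapts an argument of
Jung's; see \cite{Streicher}.

For probabilistic choice alone, probabilistic coherence spaces are fully
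abstract \cite{EPT,ET}.  For the valuation semantics, \cite{GL827}
studies how well a probabilistic program can imitate parallel or.  The
papers \cite{CKL,XSZ} provide Cartesian-closed categories of continuous
dcpos closed under valuations.  We know of no earlier answer to the four
questions above.  Theorem~\ref{thm:nogo} starts from the known fact that
valuations on a lattice need not form a lattice \cite{JT}, and was
suggested by Fill and Machida's separation of stochastic from realizable
monotonicity \cite{FM}.

\section{Preliminaries}
\label{sec:prelim}

See \cite{Gierz} for domain theory.  By a \emph{domain} we mean a
pointed, coherent, continuous dcpo.  In a domain, finite intersections
of compact saturated sets are compact.  Domains are \emph{well-filtered}:
if each member of a filtered family of compact saturated sets meets a
given closed set, then so does their intersection.  A family is
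\emph{bounded} if it has an upper bound.  A \emph{bc-domain} is a domain
in which bounded families have suprema.

Let $X$ be a domain with a basis $B$.  We use the following facts from
\cite[Sections~4 and~9]{GL19}.  Some are stated there for continuous
lattices; the versions for bc-domains follow by adjoining a top element.
\begin{enumerate}
\item[(P1)] The subprobability valuations on $X$ form a domain $\Val X$.
  The finite sums $\sum_i a_i\delta_{x_i}$ with $a_i$ dyadic and
  $x_i\in B$ form a basis.  The sets $[U>r]=\{\nu\mid\nu(U)>r\}$, with
  $U$ open and $r\in\mathbb Q\cap(0,1)$, form a subbase.
\item[(P2)] The compact saturated subsets of $X$ under reverse
  inclusion, with a fresh $\bot$ added, form a continuous lattice
  $\Sm^\top_\bot X$.  Removing its top element $\emptyset$ leaves a
  bc-domain $\Sm_\bot X$.  In both, $\bot$ and the sets $\up E$ with
  $E\subseteq B$ finite form a basis.  The whole space and the sets
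  $\Box U=\{Q\neq\bot\mid Q\subseteq U\}$, $U$ open, form a base.
\item[(P3)] If $Y$ is a bc-domain, then so is $[X\to Y]$.  Its binary
  infima are pointwise, and the sets
  $[x\mapsto W]=\{f\mid f(x)\in W\}$, $W$ open, form a subbase.
\end{enumerate}
The units $\eta$ are $x\mapsto\delta_x$ and $x\mapsto\up x$.  A
continuous map $k$ on $X$ has strict continuous extensions
\[
 k^\dagger(\nu)=\int k\,d\nu,\qquad
 k^*(Q)=\bigwedge_{x\in Q}k(x)\quad(Q\neq\bot).
\]
In the first, $k$ takes values in some $\Val Y$ or in $[0,1]$, and
$k^\dagger$ is linear.  In the second, $k$ takes values in a bc-domain
(a continuous lattice if $Q=\emptyset$ is allowed), and $k^*$ preserves
binary infima and sends $\emptyset$ to the top.  Writing $k^\sharp$ for
either extension, the \emph{monad laws} are $k^\sharp\circ\eta=k$,
$\eta^\sharp=\mathrm{id}$ and
$l^\sharp\circ k^\sharp=(l^\sharp\circ k)^\sharp$.  For valuations they
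hold on all dcpos \cite{Jones}.

\section{The Languages}
\label{sec:lang}

\subsection{Types and Syntax}

Value types and computation types are those of \cite{GL19}:
\[
 \sigma,\tau::=\unit\mid\tint\mid\sigma\times\tau\mid\V\sigma\mid\U\ct,
 \qquad \ct::=\F\sigma\mid\sigma\to\ct.
\]
We let $\alpha$ range over all types, $\beta$ over value types that are
\emph{arrow-free} (contain no $\to$), and $\T$ over $\{\V,\F\}$.

The language \LP{} has variables of value types, $*:\unit$, numerals,
$\kw{succ}$, $\kw{pred}$, pairs, projections, abstraction, application,
$\kw{thunk}$ and $\kw{force}$, and $\kw{rec}x.M$ at value types.  It has
$M;N$ and $\kw{ifz}M\,N\,P$ at every type, with $M:\unit$ and $M:\tint$
respectively.  At $\V$ types it has $\kw{ret}M$,
$\kw{do}x\leftarrow M;N$ and $M\oplus N$.  At $\F$ types it has
$\kw{produce}M$ and $\bnd MxN$; the latter is extended to $N$ of
function type by $\eta$-expansion.

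Adding demonic choice $M\sqcap N$ at $\F$ types gives \LB.  Adding
$\kw{abort}:\F\sigma$ as well gives \LL.  We call these the three
\emph{core languages}.  A term is \emph{ground} if it has no free
variable, and $\Omega$ is a ground diverging term of any type.

\subsection{Denotational Semantics}

Let $\den\unit=\Sier=\{\bot<\top\}$, $\den\tint=\Z_\bot$,
$\den{\V\sigma}=\Val\den\sigma$ and $\den{\U\ct}=\den\ct$.  Products and
arrows denote products and continuous function spaces.  Each core
language has its own reading of $\F$.
\begin{center}
\begin{tabular}{lll}
 language & semantics & $\den{\F\sigma}$\\\hline
 \LP & lifting & $\den\sigma_\bot$\\
 \LB & bc & $\Sm_\bot\den\sigma$\\
 \LL & lattice & $\Sm^\top_\bot\den\sigma$
\end{tabular}
\end{center}
In the lifting semantics, $\eta$ is the inclusion and $k^*$ is the strict
extension of $k$.  Arrow-free types denote domains in all three
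semantics.  In the last two, all types denote domains, and computation
types denote bc-domains and continuous lattices respectively.

The constructs $\kw{ret}$ and $\kw{produce}$ denote $\eta$, $\kw{do}$ and
$\kw{to}$ denote extension, $\oplus$ is the average, $\sqcap$ is
$\wedge$, and $\kw{abort}$ is $\emptyset$.  Both $\kw{thunk}$ and
$\kw{force}$ are identities, $\kw{rec}$ is the least fixed point, and
$\kw{succ}$, $\kw{pred}$, $\kw{ifz}$ and ``;'' are strict in their first
argument.  The \emph{observation} map
$\obs:\den{\F\V\unit}\to[0,1]$ is $(\nu\mapsto\nu(\{\top\}))^*$.

An \emph{operator} is an extra unary term former, with given argument
and result types, interpreted by a continuous map.  It is
\emph{first-order} if both types are arrow-free.  A \emph{value
operator} is a first-order operator with result type $\unit$, $\tint$ or
$\V\beta$.

The two extra primitives of \cite{GL19} are as follows.  For
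$M:\F\V\unit$ and $b\in\mathbb Q\cap(0,1)$, the term
$\bigcirc_{>b}M:\unit$ denotes $\top$ if and only if $\obs\den M>b$; so
$\bigcirc_{>b}$ is a value operator.  At $\F$ types, $\kw{pifz}M\,N\,P$
denotes the same as $N\sqcap P$ if $M$ denotes $\bot$, and as
$\kw{ifz}M\,N\,P$ otherwise.  It is interdefinable with the first-order
operator $M\mapsto\kw{pifz}M\,(\kw{produce}0)\,(\kw{produce}1)$.

\begin{definition}
\label{def:fa}
Fix a language and a semantics.  An element is \emph{definable} if it is
denoted by a ground term.  For ground $M,N:\tau$, let $M\precsim N$ if
$\obs\den{PM}\le\obs\den{PN}$ for all ground $P:\tau\to\F\V\unit$.  At
computation types, compare the thunks.  The language is \emph{fully
abstract} if $M\precsim N$ is equivalent to $\den M\le\den N$ at all
types.
\end{definition}

Clearly $\den M\le\den N$ implies $M\precsim N$.  Under any adequate
operational semantics, $\precsim$ compares probabilities of termination
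in all contexts.  For the languages of \cite{GL19} it is the applicative
preorder, which equals the contextual preorder defined there
\cite[Section~7]{GL19}.

\subsection{Operational Semantics}
\label{sec:op}

We recall the machine for $\LL+\kw{pifz}+\bigcirc$.  A configuration
$C\cdot M$ consists of a term and a stack, with $C[M]:\F\V\unit$.  The
stack starts with $[\_]$, $[\kw{produce}\_]$ or $[\kw{produce}\kw{ret}\_]$,
and continues with \emph{frames} $E$ among
\begin{gather*}
 [\_\,N],\quad[\bnd\_xN],\quad[\kw{force}\_],\quad[\kw{succ}\_],\quad
 [\kw{pred}\_],\\
 [\kw{ifz}\_\,N\,P],\quad[\_;N],\quad[\pi_i\_],\quad
 [\kw{do}x\leftarrow\_;N].
\end{gather*}
A \emph{step} pushes a frame ($C\cdot E[M]\to CE\cdot M$), contracts the
last frame with a matching constructor, unfolds a $\kw{rec}$, or moves an
outermost $\kw{produce}$ or $\kw{ret}$ into the start of the stack.
Steps preserve $\den{C[M]}$.  Judgments $C\cdot M\vp a$, with
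$a\in\mathbb Q\cap[0,1)$, have the axioms $C\cdot M\vp0$,
$C\cdot\kw{abort}\vp a$ and $[\kw{produce}\kw{ret}\_]\cdot*\vp a$.  They
propagate backwards along steps, and obey the rules
\begin{gather*}
 \frac{C\cdot M\vp a\quad C\cdot N\vp b}{C\cdot M\oplus N\vp(a+b)/2}\qquad
 \frac{C\cdot M\vp a\quad C\cdot N\vp a}{C\cdot M\sqcap N\vp a}\qquad
 \frac{[\_]\cdot M\vp b\quad C\cdot*\vp a}{C\cdot\bigcirc_{>b}M\vp a}\\[1ex]
 \frac{C\cdot\kw{ifz}M\,N\,P\vp a}{C\cdot\kw{pifz}M\,N\,P\vp a}\qquad
 \frac{C\cdot N\vp a\quad C\cdot P\vp a}{C\cdot\kw{pifz}M\,N\,P\vp a}.
\end{gather*}
Soundness and adequacy \cite[Sections~4--6]{GL19} say that, for ground
configurations and $a>0$, in the lattice semantics,
\begin{equation}
\label{eq:adeq}
 C\cdot M\vp a\text{ is derivable}\iff a<\obs\den{C[M]}.
\end{equation}

\subsection{Statistical Selection}

A \emph{table} is a list $H=(A_i,r_i)_{0\le i<n}$, with $A_i\subseteq\Z$
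finite and $r_i\in\mathbb Q\cap(0,1)$, such that every subprobability
distribution $\pi$ on $\Z$ satisfies $\pi(A_i)\le r_i$ for some $i$.
This is decidable by linear programming.  For each table we introduce a
first-order operator $\kw{select}_H$ from $\V\U\F\tint$ to $\F\tint$,
interpreted by
\[
 \nu\mapsto\{i<n\mid\nu(\Box A_i)\le r_i\}.
\]
Here $\nu(\Box A_i)$ is the probability that a sampled thunk must return
an element of $A_i$.  The map is continuous, since each condition
$\nu(\Box A_i)>r_i$ is open.

\begin{lemma}
\label{lem:nonempty}
In the bc semantics this set is non-empty, so $\kw{select}_H$ is well
defined.
\end{lemma}
\begin{proof}
Let $E=\bigcup_iA_i$.  The open set $\Box E$ is finite and consists of
the non-empty subsets of $E$.  On it, $\nu$ is a finite sum
$\sum_Bw_B\delta_B$.  Put $\pi=\sum_Bw_B\delta_{\min B}$.  Then
$\nu(\Box A_i)\le\pi(A_i)$ for all $i$, and $\pi(A_i)\le r_i$ for some
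$i$.
\end{proof}

Let $H_r$ be the table $((\{1\},1-r),(\{0\},r))$.  Then
$\kw{pifz}M\,N\,P$ is definable as
\[
 \bnd{\kw{select}_{H_{1/2}}
   (\kw{ret}\kw{thunk}\kw{produce}(\kw{ifz}M\,0\,1))}i{\kw{ifz}i\,N\,P}.
\]
Conversely, $\kw{select}$ is a macro in $\LL+\kw{pifz}+\bigcirc$.  For
finite $A\subseteq\Z$, nested conditionals give a term
$\kw{in}_A(x):\unit$ that denotes $\top$ exactly when $x\in A$.  Put
\begin{align*}
 \kw{chk}_A(N)&=\bnd Nx{(\kw{in}_A(x);\kw{produce}\kw{ret}*)},\\
 \kw{bel}_A(M)&=\kw{produce}(\kw{do}y\leftarrow M;
    \kw{ret}\bigcirc_{>1/2}\kw{chk}_A(\kw{force}y)).
\end{align*}
The first term denotes $\bot$ if $\den N\notin\Box A$, and at least
$\up\delta_\top$ otherwise.  Hence
$\obs\den{\kw{bel}_A(M)}=\den M(\Box A)$, and $\kw{select}_HM$ has the
same lattice denotation as the demonic choice, over $i<n$, of the terms
\[
 \kw{pifz}\,(\bigcirc_{>r_i}\kw{bel}_{A_i}(M);0)\ \kw{abort}\
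 (\kw{produce}i).
\]
We execute $\kw{select}$ through this expansion.  This amounts to one
rule, in which $\kw{abort}$ no longer appears: derive
$C\cdot\kw{select}_HM\vp a$ if, for each $i<n$, either
$C\cdot\kw{produce}i\vp a$ or $[\_]\cdot\kw{bel}_{A_i}(M)\vp r_i$.

\section{Adequacy and the Context Lemma}
\label{sec:adeq}

A \emph{logical relation} is a family of sets $R_\alpha$ of tuples of
elements of type $\alpha$, each containing the tuple of $\bot$'s and
closed under directed suprema.  It is componentwise at products,
$R_{\U\ct}=R_{\ct}$, and $R_{\sigma\to\ct}$ consists of the tuples of maps
that send $R_\sigma$ into $R_{\ct}$.  So it is enough to specify it at
$\unit$, $\tint$, $\V\sigma$ and $\F\sigma$.  Its \emph{basic lemma}
states that every term sends related environments to related values.
This is proved by induction on terms.  We omit the standard cases:
variables, constants, abstraction, application, pairs, projections,
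$\kw{thunk}$, $\kw{force}$ and $\kw{rec}$.

\begin{proposition}[Adequacy]
\label{prop:adeq}
For $\LB+\kw{pifz}+\bigcirc+\kw{select}$, the equivalence
\eqref{eq:adeq} also holds in the bc semantics.
\end{proposition}
\begin{proof}
We relate the bc semantics to the lattice semantics.  At $\unit$ and
$\tint$, $R$ is equality.  Say that continuous $[0,1]$-valued maps $h,h'$
\emph{agree} if $h(x)=h'(x')$ for all $(x,x')\in R_\sigma$.  Let
$(y,y')\in R_{\T\sigma}$ if $h^\sharp(y)=h'^\sharp(y')$ whenever $h,h'$
agree.

In the basic lemma, $\kw{ret}$, $\kw{produce}$, $\kw{do}$ and $\kw{to}$
are handled by the monad laws, $\oplus$ by linearity, and $\sqcap$ by
preservation of infima.  Related integers are equal, which handles the
arithmetic and the conditionals, including $\kw{pifz}$; ``;'' is similar.
The characteristic map $\chi_{\{\top\}}$ agrees with itself, hence so do
$\nu\mapsto\nu(\{\top\})$ and then $\obs$.  This handles $\bigcirc$.
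Likewise $\chi_A$, $\chi_A^*=\chi_{\Box A}$ and $\nu\mapsto\nu(\Box A)$
agree with themselves.  So $\kw{select}_H$ returns the same set of
integers on both sides, and this pair is in $R_{\F\tint}$.  Thus ground
terms of type $\F\V\unit$ have the same observation in both semantics.
\end{proof}

\begin{lemma}
\label{lem:basis}
In any extension of a core language, if the definable elements form a
basis at $\sigma$ and $\tau$, then they do at $\sigma\times\tau$,
$\V\sigma$ and $\F\sigma$, provided $\sigma$ and $\tau$ denote domains.
In particular they form a basis at every arrow-free type.
\end{lemma}
\begin{proof}
All elements of $\Sier$ and $\Z_\bot$ are definable.  Use pairs at
products; $\oplus$, $\kw{ret}$ and $\Omega$ with (P1); and $\Omega$,
$\kw{produce}$, and $\sqcap$ and $\kw{abort}$ where present, with (P2).
\end{proof}

\begin{lemma}[Context lemma]
\label{lem:context}
Consider a core language, with its semantics, extended by first-order
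operators.  Let $M,N:\sigma\to\F\beta$ be ground.  If
$\den M(d)\le\den N(d)$ for all definable $d$, then $M\precsim N$.
\end{lemma}
\begin{proof}
We define a relation $x\lhd d$ between arbitrary elements $x$ and
definable elements $d$.  It is $\le$ at $\unit$ and $\tint$, and has the
usual clauses at products, $\U$ and arrows.  At $\T\sigma$, let
$x\lhd d$ if $k^\sharp(x)\le l^\sharp(d)$ for all arrow-free $\beta'$ and
all continuous $k,l:\den\sigma\to\den{\T\beta'}$ such that $y\lhd e$
implies $k(y)\le l(e)$.  By induction on types, each set
$\{x\mid x\lhd d\}$ is Scott-closed and contains $\bot$.

At arrow-free types, $x\lhd d$ is equivalent to $x\le d$.  The only case
to check in the induction is $\T\sigma$.  Taking $k=l=\eta$ gives one
implication.  Conversely, any $k,l$ as above satisfy $k(e)\le l(e)$ for
all definable $e$, so $k\le l$ by Lemma~\ref{lem:basis}.  Then $x\le d$
gives $k^\sharp(x)\le l^\sharp(d)$.

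The basic lemma holds, for environments whose right components are
definable.  First-order operators, $\kw{succ}$ and $\kw{pred}$ are
monotonic, so the previous paragraph covers them.  For $\kw{ifz}$ and
``;'', either the left guard is $\bot$ or the two guards are equal.  For
$\kw{rec}$, each left iterate is related to the right fixed point.  The
other cases follow from the monad laws and from the fact that extensions
preserve averages, binary infima and $\emptyset$.

If $x\lhd d$, the basic lemma gives
$\den M(x)\le\den M(d)\le\den N(d)$.  So $\den M\lhd\den N$.  Since
$\den P\lhd\den P$ for every ground $P$, we get
$\den{P(\kw{thunk}M)}\le\den{P(\kw{thunk}N)}$ at type $\F\V\unit$.
\end{proof}

\section{The Failure of Full Abstraction}
\label{sec:fail}

The first two arguments start from a property of tuples that is
componentwise on products and is preserved by monotonic maps and by
directed suprema.  Every term preserves such a property.  At $\unit$,
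$\tint$ and $\V\sigma$ we let $R$ consist of all tuples with the
property.  At $\F$ types and function types we require the property in
addition to the defining clause.  The basic lemma is then automatic for
terms of type $\unit$, $\tint$ or $\V\sigma$, and in particular for value
operators.

\subsection{The Need for Parallel If}

\begin{theorem}
\label{thm:pif}
No extension of \LL{} or of \LB{} by value operators is fully abstract,
and none defines $\kw{pifz}$.  In particular this holds for
$\LL+\bigcirc$.
\end{theorem}
\begin{proof}
We use pairs $(x,x')$ with the property $x\le x'$.  For $a,b\in[0,1]$,
write $a\bowtie b$ if $a=0$ or $a=b$.  This relation is closed under
directed suprema and componentwise minima.  Call a pair of continuous maps
$h,h':\den\sigma\to[0,1]$ \emph{admissible} if $h(x)\bowtie h'(x')$ for
all $(x,x')\in R_\sigma$.  The clause at $\F\sigma$ is that
$h^*(Q)\bowtie h'^*(Q')$ for all admissible pairs.

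By induction on types, $R_\alpha$ contains every pair $(\bot,y)$.  This
handles $\kw{ifz}$ and ``;'' when the left guard is $\bot$; otherwise the
guards are equal.  The monad laws handle $\kw{produce}$ and $\kw{to}$,
closure under minima handles $\sqcap$, and $1\bowtie1$ handles
$\kw{abort}$.  So the basic lemma holds.

For $f:\U(\unit\to\F\tint)$, let
\begin{align*}
 M&=\lambda f.\ \kw{chk}_{\{0,1\}}(\kw{force}f\,\Omega)\sqcap
   \kw{chk}_{\{0\}}(\kw{force}f\,*)\sqcap\kw{produce}\kw{ret}*,\\
 N&=\lambda f.\ \kw{chk}_{\{0\}}(\kw{force}f\,\Omega).
\end{align*}
Suppose $f$ is definable and $\den M(f)\neq\bot$.  Then
$\den M(f)=\up\delta_\top$, $f(\bot)\in\Box\{0,1\}$ and
$f(\top)\in\Box\{0\}$.  Let $h(0)=1$, $h(1)=1/2$, and $h=0$ elsewhere on
$\Z_\bot$.  The pair $(h,h)$ is admissible and
$(f(\bot),f(\top))\in R_{\F\tint}$, so
$h^*(f(\bot))\bowtie h^*(f(\top))=1$.  As $h^*(f(\bot))\ge1/2$, it equals
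$1$.  Thus $f(\bot)\in\Box\{0\}$ and $\den N(f)\ge\up\delta_\top$.  By
Lemma~\ref{lem:context}, $M\precsim N$.

On the other hand, the map $f$ denoted by
$\lambda x.\kw{pifz}\,(x;0)\,(\kw{produce}0)\,(\kw{produce}1)$ has
$\den M(f)=\up\delta_\top$ and $\den N(f)=\bot$.  So
$\den M\not\le\den N$, and this $f$ is not definable.
\end{proof}

\subsection{The Need for Abort, or for Unbounded Tables}

\begin{theorem}
\label{thm:abort}
Fix $n$.  No extension of \LB{} by $\kw{pifz}$, by value operators, and by
operators $\kw{select}_H$ with at most $n$ entries in $H$, is fully
abstract for the bc semantics.
\end{theorem}
\begin{proof}
Enlarging $n$, assume that it is a power of two and at least $2$.  Then
$\kw{pifz}$ is a macro for the allowed instances of $\kw{select}$.  We use
tuples indexed by $I=\{0,\dots,n\}$, with the property that any $n$ of
their components are bounded.  This is preserved by directed suprema, by
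coherence and well-filteredness.  The clause at $\F\sigma$ is that some
$\vec x\in R_\sigma$, a \emph{witness}, has $Q_i\le\up x_i$ for all $i$.

By induction, every $R_\alpha$ is Scott-closed and non-empty.  At
$\F\sigma$, read $\bot$ as the whole of $\den\sigma$.  The clause then
says that the compact set $\prod_iQ_i$ meets the closed set $R_\sigma$,
and well-filteredness applies.

We check the basic lemma.  The case of $\kw{produce}$ is immediate.  For
$\kw{to}$, a witness $\vec x$ for $\vec Q$ gives
$f_i^*(Q_i)\le f_i(x_i)$, and $R$ is downwards closed.  Related guards are
pairwise bounded, hence all below one value other than $\bot$.  So the
result of $\kw{ifz}$ or ``;'' is below a related tuple, as is the result
of $\sqcap$.  For $\kw{select}_H$, suppose that no integer is in all $n+1$
results.  Each entry of $H$ is then excluded by one of the arguments.
These at most $n$ arguments have an upper bound, which excludes every
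entry, against Lemma~\ref{lem:nonempty}.  So some integer is in all the
results, and the constant tuple at that integer is a witness.

Let $\nu_i=\frac1n\delta_i\in\den{\V\tint}$ for $i\in I$, and let $P_i$
define $\nu_i$.  Any $n$ of the $\nu_i$ are bounded by their sum.  For
$g:\U(\V\tint\to\F\tint)$, let $N=\lambda g.\Omega$ and
\[
 M=\lambda g.\ \kw{chk}_{I\setminus\{0\}}(\kw{force}g\,P_0)
   \sqcap\dots\sqcap\kw{chk}_{I\setminus\{n\}}(\kw{force}g\,P_n).
\]
If $g$ is definable, then $(g(\nu_i))_i$ has a witness $\vec x$.  If also
$\den M(g)\neq\bot$, then $x_i\in I\setminus\{i\}$ for all $i$.  These
integers are pairwise bounded, hence equal, which is absurd.  By
Lemma~\ref{lem:context}, $M\precsim N$.  However,
$g(\nu)=\{i\in I\mid\nu(\{i\})\le\frac1{n+1}\}$ is continuous and never
empty, and $g(\nu_i)=I\setminus\{i\}$.  So $\den M\not\le\den N$.
\end{proof}

\begin{corollary}
Add to \LB{} a proper subset of $\{\kw{abort},\kw{pifz},\bigcirc\}$.  The
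resulting language is not fully abstract for the lattice semantics, nor,
when $\kw{abort}$ is absent, for the bc semantics.
\end{corollary}
\begin{proof}
Without $\kw{abort}$, both semantics induce the same preorder $\precsim$
by Proposition~\ref{prop:adeq}, and the terms of Theorem~\ref{thm:abort}
satisfy $\den M\not\le\den N$ in both.  With $\kw{abort}$ and without
$\kw{pifz}$, use Theorem~\ref{thm:pif}.  The remaining language,
$\LL+\kw{pifz}$, is treated in \cite[Section~8.2]{GL19}.
\end{proof}

\subsection{The Need for Non-Determinism}

We now work in the lifting semantics.  First-order operators include
$\bigcirc$, parallel or, and all monotonic stochastic kernels between
finite powers of $\Sier$.

Call $(x_1,x_2,x_3,x_4)$ \emph{interpolable} if
$x_1,x_2\le z\le x_3,x_4$ for some $z$.  A \emph{spreading} of a quadruple
is obtained by lowering its first two components and raising the last
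two.  Interpolable quadruples are preserved by monotonic maps, by
spreading, and in $\Val X$ by subconvex combinations.  In a domain they
are also closed under directed suprema.  Indeed, if
$\vec x=\sup_j\vec x^{\,j}$, the compact sets $\up x^j_1\cap\up x^j_2$ are
filtered and meet the closed set ${\downarrow}x_3\cap{\downarrow}x_4$.

Define a logical relation by taking the interpolable quadruples at $\unit$
and $\tint$.  Let $\vec x\in R_{\T\sigma}$ if $(k_i^\sharp(x_i))_i$ is
interpolable for every arrow-free $\beta$ and all continuous
$k_1,\dots,k_4:\den\sigma\to\den{\T\beta}$ that send $R_\sigma$ to
interpolable quadruples.  By induction, every $R_\alpha$ is closed under
spreading.

\begin{lemma}
\label{lem:interp}
At arrow-free types, $R$ is the set of interpolable quadruples.  The basic
lemma holds for \LP{} with any first-order operators.
\end{lemma}
\begin{proof}
The first claim is by induction, and we consider $\T\sigma$.  Taking
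$k_i=\eta$ shows that related quadruples are interpolable.  Conversely,
let $z$ interpolate $\vec x$ and let $\vec k$ be as in the definition.
Then $(k_i^\sharp(x_i))_i$ is a spreading of $(k_i^\sharp(z))_i$.  Constant
quadruples are in $R_\sigma$, so $(k_i(y))_i$ is interpolable for each
$y$.  If $\T=\F$, then $(k_i^\sharp(z))_i$ is one of these or is
constantly $\bot$.  If $\T=\V$, then by (P1) it is a directed supremum of
subconvex combinations of these.  In both cases it is interpolable.

First-order operators, $\kw{succ}$ and $\kw{pred}$ therefore preserve $R$.
The monad laws handle $\kw{ret}$, $\kw{produce}$, $\kw{do}$ and $\kw{to}$,
and linearity handles $\oplus$.  For $\kw{ifz}$ and ``;'', let $z$
interpolate the guards.  The result is a spreading of the quadruple of
$\bot$'s if $z=\bot$, and of the branch selected by $z$ otherwise.
\end{proof}

\begin{theorem}
\label{thm:nogo}
There are ground terms $M,N$ of \LP{} with $\den M\not\le\den N$ such that
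$M\precsim N$ in every extension of \LP{} by first-order operators.  No
such extension is fully abstract.
\end{theorem}
\begin{proof}
Let $D=\unit\times\unit$, with points $00,10,01,11$, where $1$ stands for
$\top$.  For $\nu\in\den{\V D}$, let $|\nu|$ be its mass, and let
$\ell(\nu)$, $r(\nu)$, $m_\wedge(\nu)$ and $m_\vee(\nu)$ be the masses of
$\{10,11\}$, $\{01,11\}$, $\{11\}$ and $\{10,01,11\}$.  Extend these maps
by $0$ at the bottom of $\den{\F\V D}$.  Modularity gives
$\ell+r=m_\wedge+m_\vee$.  So every interpolable $\vec\nu$ satisfies
\begin{equation}
\label{eq:ineq}
 \ell(\nu_1)+r(\nu_2)\le m_\wedge(\nu_3)+|\nu_4|,
\end{equation}
as one sees by evaluating the four maps at an interpolant.

The terms $\kw{thunk}\lambda x.\kw{produce}(\kw{ret}p\oplus(x;\kw{ret}q))$,
for suitable ground $p,q:D$, define the following four elements of type
$Y=\U(\unit\to\F\V D)$.  We use the same names for the terms.
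\[
\begin{array}{c|cccc}
 &f_1&f_2&f_3&f_4\\\hline
 \bot&\frac12\delta_{10}&\frac12\delta_{01}&\frac12\delta_{11}&\frac12\delta_{11}\\[.5ex]
 \top&\frac12(\delta_{10}+\delta_{01})&\frac12(\delta_{10}+\delta_{01})&
  \frac12(\delta_{11}+\delta_{10})&\frac12(\delta_{11}+\delta_{01})
\end{array}
\]
Each row is interpolable.  If $z$ interpolates $\vec x$ in $\Sier$, then
$(f_i(x_i))_i$ is a spreading of the row $z$.  Hence $\vec f\in R_Y$.  For
$g:\U(Y\to\F\V D)$, let
\begin{align*}
 M=\lambda g.\ &\bnd{\kw{force}g\,f_1}u{\bnd{\kw{force}g\,f_2}v{}}\\
  &\kw{produce}\bigl((\kw{do}p\leftarrow u;(\pi_1p;\kw{ret}*))\oplus
                     (\kw{do}p\leftarrow v;(\pi_2p;\kw{ret}*))\bigr),\\
 N=\lambda g.\ &\bnd{\kw{force}g\,f_3}u{\bnd{\kw{force}g\,f_4}v{}}\\
  &\kw{produce}\bigl((\kw{do}p\leftarrow u;(\pi_1p;(\pi_2p;\kw{ret}*)))\oplus
                     (\kw{do}p\leftarrow v;\kw{ret}*)\bigr).
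\end{align*}
Put $\nu_i=g(f_i)$.  If no $\nu_i$ is $\bot$, then $\den M(g)$ and
$\den N(g)$ are $\frac12\delta_\top$ times the left and right sides of
\eqref{eq:ineq}.  Let $g$ be definable.  Then $\vec\nu$ is interpolable by
Lemma~\ref{lem:interp}.  Either $\nu_1$ or $\nu_2$ is $\bot$, and so is
$\den M(g)$, or no $\nu_i$ is $\bot$ and \eqref{eq:ineq} applies.  So
$\den M(g)\le\den N(g)$, and $M\precsim N$ by Lemma~\ref{lem:context}.

It remains to find a continuous $g$ that violates \eqref{eq:ineq}.
Consider the open sets
\begin{align*}
 O_1&=\{f\mid\ell(f(\bot))>3/8,\ m_\vee(f(\top))>7/8\},&
 O_3&=\{f\mid f\not\le f_3\},\\
 O_2&=\{f\mid r(f(\bot))>3/8\},& O_4&=\{f\mid f\not\le f_4\}.
\end{align*}
We claim that $O_1\cap O_2\subseteq O_3\cup O_4$.  Otherwise some
$f\in O_1\cap O_2$ is below $f_3$ and $f_4$.  Then
$m_\vee(f(\bot))\le1/2$, so $m_\wedge(f(\bot))>1/4$.  Also
$\ell(f(\top))\le1/2$ and $r(f(\top))\le1/2$, so
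$m_\wedge(f(\top))<1/8$.  This contradicts $f(\bot)\le f(\top)$.

By the claim, the following cases are disjoint:
\[
 g(f)=\begin{cases}
  \delta_{11}&f\in O_3\cap O_4,\\
  \frac12(\delta_{10}+\delta_{01})&f\in O_4\setminus O_3,\\
  \frac12\delta_{11}&f\in O_3\setminus O_4,\\
  \frac12\delta_{10}&f\in O_1\setminus(O_3\cup O_4),\\
  \frac12\delta_{01}&f\in O_2\setminus(O_3\cup O_4),\\
  \text{the zero valuation}&\text{otherwise.}
 \end{cases}
\]
The value increases with the set of $O_i$ that contain $f$, so $g$ is
continuous.  Since $f_1,f_2\le f_3,f_4$, and $f_3,f_4$ are incomparable,
$g$ sends $f_1,\dots,f_4$ to $\frac12\delta_{10}$, $\frac12\delta_{01}$,
$\frac12(\delta_{10}+\delta_{01})$, $\frac12\delta_{11}$.  Hence
$\den M(g)=\frac12\delta_\top$ and $\den N(g)=\frac14\delta_\top$.
\end{proof}

\section{Full Abstraction}
\label{sec:fa}

We treat two cases together: $\LB+\kw{select}$ in the bc semantics, and
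$\LL+\kw{select}$ in the lattice semantics.  Recall that $\kw{pifz}$ is
available in both.

A \emph{chart} on a value type $\sigma$ is a definable
$c\in\den{\sigma\to\F\tint}$ whose values are non-empty subsets of a fixed
finite set of integers, its \emph{labels}.  By coding, any finite set can
serve as labels.  For each label $j$, the set $\{x\mid j\notin c(x)\}$ is
open.  Using $\kw{to}$ and finite case analysis, we can relabel a chart
along any function, and form the product chart
$x\mapsto c_1(x)\times\dots\times c_m(x)$.  In the same way, given
definable elements $y_j$ of a computation type, we can define
$x\mapsto\bigwedge_{j\in c(x)}y_j$.

An open set $U$ is \emph{testable} if the map $t_U$, equal to $\{0\}$ on
$U$ and to $\{0,1\}$ elsewhere, is a chart.  The empty set and the whole
space are testable.  Relabelling $t_U\times t_V$ by $\max$ and $\min$
shows that $U\cap V$ and $U\cup V$ are testable when $U$ and $V$ are.

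\begin{definition}
A value type $\sigma$ is \emph{describable} if:
\begin{enumerate}
\item[(D1)] the definable elements form a basis of $\den\sigma$;
\item[(D2)] the testable open sets form a subbase, so that every open set
  is a directed union of testable ones;
\item[(D3)] (in the bc semantics only) for every unbounded finite family
  $(x_i)_{i\in I}$, there is a chart $c$ with labels in $I$ such that
  $i\notin c(x_i)$ for all $i$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:charts}
Assume (D3) for $\sigma$, and let $I$ be finite.
\begin{enumerate}
\item For every family $(x_i)_{i\in I}$ there is a chart $c$ whose labels
  are sets $J\subseteq I$ with $(x_i)_{i\in J}$ bounded, and such that
  $i\in J$ whenever $J\in c(x_i)$.
\item For all compact saturated sets $(Q_i)_{i\in I}$ with empty
  intersection, there is a chart $c$ with labels in $I$ such that
  $i\notin c(x)$ whenever $x\in Q_i$.
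\end{enumerate}
\end{lemma}
\begin{proof}
1. For each $K\subseteq I$ with $(x_i)_{i\in K}$ unbounded, take the chart
$c_K$ given by (D3).  Form their product, and relabel $(i_K)_K$ by the set
$J$ of indices that differ from every $i_K$.  This set contains no such
$K$, so it indexes a bounded family.  At $x_i$, no $i_K$ equals $i$.

2. Every tuple in $\prod_iQ_i$ is unbounded.  By (D3) it lies in an open
box $\prod_i\{x\mid i\notin c(x)\}$ for some chart $c$.  By compactness,
the boxes of finitely many charts $c_1,\dots,c_m$ cover $\prod_iQ_i$.  We
claim that for each $(j_1,\dots,j_m)\in I^m$ there is an $i$ such that
\[
 \text{for every }x\in Q_i,\text{ some }l\text{ has }j_l=i
 \text{ and }i\notin c_l(x).
\]
Otherwise choose a counterexample $x_i\in Q_i$ for each $i$.  The tuple
$(x_i)_i$ is in the box of some $c_l$, which is contradictory for $i=j_l$.
Relabel the product of the $c_l$ by choosing such an $i$.  If $x\in Q_i$
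and $j_l\in c_l(x)$ for all $l$, then this $i$ cannot be chosen.
\end{proof}

\subsection{Base and Product Types}

\begin{proposition}
The types $\unit$ and $\tint$ are describable, and products of describable
types are describable.
\end{proposition}
\begin{proof}
(D1) is Lemma~\ref{lem:basis}.  For (D2), the sets $\{\top\}$ and $\{n\}$
are tested by $\kw{pifz}\,(M;0)\,(\kw{produce}0)\,(\kw{produce}1)$, with
$M=x$ and $M=\kw{in}_{\{n\}}(x)$.  At products, compose tests with
projections.  (D3) is vacuous for $\unit$.  An unbounded family in
$\Z_\bot$ contains distinct integers $x_i$ and $x_j$, and we use
$\lambda x.\kw{pifz}\,(x-x_i)\,(\kw{produce}j)\,(\kw{produce}i)$.  An
unbounded family of pairs is unbounded in one of its components.
\end{proof}

\subsection{Function Types}

\begin{proposition}
If $\sigma$ and $\U\ct$ are describable, so is $\U(\sigma\to\ct)$.
\end{proposition}
\begin{proof}
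(D1) It suffices to find, in any open neighbourhood of a map $f$, a
definable $g\le f$.  By (P3), we may take the neighbourhood to be
$\bigcap_{i\in I}[x_i\mapsto W_i]$ with $I$ finite.  Choose
$b'_i\ll b_i\ll f(x_i)$ with $b'_i\in W_i$.  Choose a testable $U_i\ni x_i$
on which $f\ge b_i$.  Whenever $(b_i)_{i\in J}$ is bounded, we have
$\sup_{i\in J}b'_i\ll\sup_{i\in J}b_i$, so we can choose a definable $y_J$
between these two elements.

In the bc semantics, let $c_0$ be the chart of
Lemma~\ref{lem:charts}(1) for $(x_i)_i$.  In the lattice semantics, let
$c_0$ be constantly $\{I\}$.  In both cases $(b_i)_{i\in J}$ is bounded for
every label $J$, and every $J\in c_0(x_i)$ contains $i$.  Let $c$ be the
product of $c_0$ and the $t_{U_i}$, with $(J,(\epsilon_i)_i)$ relabelled as
$\{i\in J\mid\epsilon_i=0\}$.  Define $g(x)=\bigwedge_{J\in c(x)}y_J$.

For any $x$, pick $J_0\in c_0(x)$.  Then $J=\{i\in J_0\mid x\in U_i\}$ is
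in $c(x)$, so $g(x)\le y_J\le\sup_{i\in J}b_i\le f(x)$.  Every
$J\in c(x_i)$ contains $i$, so $g(x_i)\ge b'_i$ and $g(x_i)\in W_i$.

(D2) By (P3) and continuity, the sets $[d\mapsto W]$ with $d$ definable
and $W$ testable form a subbase.  They are tested by $f\mapsto t_W(f(d))$.

(D3) Let $(f_i)_i$ be unbounded.  If $(f_i(x))_i$ were bounded for every
$x$, the pointwise supremum would exist and be a continuous upper bound.
So some $(f_i(x))_i$ is unbounded, and some chart $c$ has
$i\notin c(f_i(x))$ for all $i$.  This is an open condition on $x$, so it
holds at a definable $d$.  Use $f\mapsto c(f(d))$.
\end{proof}

\subsection{Valuation Types}

For a chart $c$ on $\sigma$ and $\nu:\V\sigma$, let
$c[\nu]=\kw{do}x\leftarrow\nu;\kw{ret}\kw{thunk}(c\,x)$.  This valuation
gives $\Box A$ the mass $\nu(\{x\mid c(x)\subseteq A\})$.

\begin{proposition}
If $\sigma$ is describable, so is $\V\sigma$.
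\end{proposition}
\begin{proof}
(D1) is Lemma~\ref{lem:basis}.  For (D2), the sets $[U>r]$ with $U$
testable form a subbase by (P1).  Since $t_U[\nu]$ gives mass $0$ to
$\Box\{1\}$ and $\nu(U)$ to $\Box\{0\}$, the set $[U>r]$ is tested by
$\nu\mapsto\kw{select}_{H_r}t_U[\nu]$.

(D3) Let $(\nu_i)_{i\in I}$ be unbounded.  By (P1), coherence and
well-filteredness, there are finitely supported $\nu'_i\le\nu_i$ that are
still unbounded.  A suitable chart for them is suitable for the $\nu_i$.
So assume that all $\nu_i$ are supported in one finite set $S$.

Lemma~\ref{lem:charts}(1), applied to $S$, gives a chart $c$ with a set
$\Lambda$ of labels, and points $b_j$ for $j\in\Lambda$, such that
$x\le b_j$ whenever $x\in S$ and $j\in c(x)$.  For $A\subseteq\Lambda$, put
$m_{i,A}=\nu_i(\{x\mid c(x)\subseteq A\})$.

No subprobability distribution $\pi$ on $\Lambda$ satisfies
$\pi(A)\ge m_{i,A}$ for all $i$ and $A$.  Suppose one did, and let
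$\mu=\sum_j\pi(j)\delta_{b_j}$.  Given an open set $U$, let
$A=\{j\mid b_j\in U\}$.  Every $x\in S\cap U$ has $c(x)\subseteq A$, so
$\nu_i(U)\le m_{i,A}\le\pi(A)=\mu(U)$.  Thus $\mu$ would bound all the
$\nu_i$.

The subprobability distributions on $\Lambda$ form a compact simplex.  So
there is an $\varepsilon>0$ such that each $\pi$ has
$\pi(A)\le m_{i,A}-\varepsilon$ for some $(i,A)$.  For each pair with
$m_{i,A}>0$, choose a rational $r_{i,A}$ with
$\max(0,m_{i,A}-\varepsilon)<r_{i,A}<m_{i,A}$.  The entries $(A,r_{i,A})$
form a table $H$.  Take the chart $\nu\mapsto\kw{select}_Hc[\nu]$, and
relabel the entry $(i,A)$ as $i$.  At $\nu_i$ all entries $(i,A)$ are
excluded, as required.
\end{proof}

\subsection{$\F$ Types}

For a chart $c$ on $\sigma$ and $Q:\U\F\sigma$, let
$c\langle Q\rangle=\kw{ret}\kw{thunk}(\bnd{\kw{force}Q}x{c\,x})$.  This
valuation gives $\Box A$ mass $1$ if $Q\neq\bot$ and $c(x)\subseteq A$ for
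all $x\in Q$, and mass $0$ otherwise.

\begin{proposition}
If $\sigma$ is describable, so is $\U\F\sigma$.
\end{proposition}
\begin{proof}
(D1) is Lemma~\ref{lem:basis}.  For (D2), $\Box$ preserves directed unions.
So by (P2) it suffices to test $\Box U$ for testable $U$, which is done by
\[
 Q\mapsto\kw{produce}0\sqcap\kw{select}_{H_{1/2}}t_U\langle Q\rangle.
\]
(D3) Let $(Q_i)_{i\in I}$ be unbounded.  Discarding those equal to $\bot$,
assume that none is.  Their intersection is compact, so it must be empty,
and $m=|I|\ge2$.  Take $c$ from Lemma~\ref{lem:charts}(2).  The list
$H=(I\setminus\{i\},1-1/m)_{i\in I}$ is a table, because
$\sum_i\pi(I\setminus\{i\})\le m-1$ for every $\pi$.  The chart
$Q\mapsto\kw{select}_Hc\langle Q\rangle$ excludes $i$ at $Q_i$.
\end{proof}

\subsection{Full Abstraction}

By induction on the size of types, the four propositions show that every
value type is describable.

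\begin{theorem}[Full abstraction]
\label{thm:fa}
$\LB+\kw{select}$ is fully abstract for the bc semantics, and
$\LL+\kw{select}$ is fully abstract for the lattice semantics.  In both
cases the definable elements form a basis at every type, and the same
holds after adding any further operators.
\end{theorem}
\begin{proof}
Let $M,N$ be ground terms of a value type with $\den M\not\le\den N$.  By
(D2), some testable $U$ contains $\den M$ and not $\den N$.  Let
\[
 P=\lambda x.\ \bnd{t_U\,x}i{\kw{ifz}i\,(\kw{produce}\kw{ret}*)\,\Omega}.
\]
Then $\obs\den{PM}=1$ and $\obs\den{PN}=0$.  This argument uses only the
denotations of $M$ and $N$, so they may contain further operators.  The
statement on bases is (D1).
\end{proof}

By Proposition~\ref{prop:adeq} and \eqref{eq:adeq}, these observations
are the operational probabilities of termination.  Expanding
$\kw{select}$ in $P$ gives the full abstraction theorem of \cite{GL19}.

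\section{Full Abstraction Without Non-Determinism}
\label{sec:second}

We return to the lifting semantics, and show that the order in
Theorem~\ref{thm:nogo} is optimal.  An operator is \emph{second-order} if
its argument type has the form $\U(\beta\to\F\beta')$ and its result type
is arrow-free.

We use the main theorem of Chen, Kou and Lyu \cite{CKL}.  Let
$\omega\mathbf{FVA}$ be the class of continuous dcpos whose identity is the
supremum of an increasing sequence of maps, each factoring continuously
through $\Val P$ for some finite poset $P$.  Its members are pointed and
countably based.  It contains the countably based bc-domains, and is
closed under retracts, finite products, function spaces and $\Val$.  Since
$X_\bot$ is a retract of $\Sier\times X$, every type denotes a member of
$\omega\mathbf{FVA}$.

The next lemma replaces the spaces $\Val P$ by types.  It uses a finite
covering of $P$, where \cite{GL12} unfolds $P$ into a tree of paths,
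followed by Plotkin's coding of pairwise bounded-complete posets
\cite{Plotkin78}.

\begin{lemma}
\label{lem:cover}
For every finite poset $P$, $\Val P$ is a retract of $\Val(\Z_\bot^k)$ for
some $k$.
\end{lemma}
\begin{proof}
Let $h=|P|$.  Free groups are residually finite.  So there is a finite
group $\Gamma$ with an element $\gamma_e$ for each edge $e$ of the Hasse
diagram of $P$, such that no non-trivial reduced word of length at most
$6h+1$ in these elements equals $1$.  On $\tilde P=P\times\Gamma$, draw an
edge $(p,g)\to(q,g\gamma_e)$ for each edge $e:p\to q$, and order
$\tilde P$ by reachability.  The projection $\pi:\tilde P\to P$ is
monotonic.  The undirected graph has no cycle of length at most $6h+1$, so
its balls of radius $3h$ are trees.

Every non-empty, pairwise bounded $S\subseteq\tilde P$ has a supremum.
Indeed, the sets $\up u$, $u\in S$, lie in one such ball and are pairwise
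intersecting subtrees of it.  By the Helly property of subtrees, their
intersection $T$ is a non-empty subtree.  Fix $u\in S$.  The path from $u$
to any $t\in T$ is directed, and passes through the vertex of $T$ nearest
to $u$.  That vertex is therefore least in $T$.

Call $u,v$ \emph{incompatible} if $\{u,v\}$ is unbounded.  Define a
monotonic map $c:\tilde P\to\Z_\bot^{\tilde P}$ by letting $c(x)_u$ be $0$
if $u\le x$, $1$ if $u$ is incompatible with $x$, and $\bot$ otherwise.
For $z\in\Z_\bot^{\tilde P}$, let
\[
 S(z)=\{u\mid z_u=0,\text{ and }z_v=1\text{ for all }v
        \text{ incompatible with }u\}.
\]
This set is pairwise bounded and increases with $z$, and
$S(c(x))={\downarrow}x$.  Put $r(z)=\delta_{\pi(\sup S(z))}$, or $r(z)=0$ if
$S(z)$ is empty.  Put $s(p)=|\Gamma|^{-1}\sum_g\delta_{c(p,g)}$.  The map
$s$ is monotonic, because each edge of $P$ lifts to a bijection between
fibres.  Both $r$ and $s$ are monotonic on posets of finite height, hence
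continuous.  Finally $r^\dagger(s(p))=\delta_p$, so
$r^\dagger\circ s^\dagger=\mathrm{id}$.
\end{proof}

\begin{theorem}
\label{thm:second}
There is a countable family of first-order and second-order operators
with which \LP{} is fully abstract for the lifting semantics.
\end{theorem}
\begin{proof}
For each type of first-order or second-order operator, add one operator
for each element of a countable basis of the corresponding function space.

Call a map between value types \emph{approximable} if it belongs to the
smallest class that is closed under directed suprema and contains the
denotations of terms with one free variable.  Every continuous map of the
type of a first-order or second-order operator is approximable.  A term
that uses approximable maps as extra operators still denotes an
approximable map.  To see this, eliminate the extra operators one at a
time, using continuity of the denotation in each of them.

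Call $\tau$ \emph{good} if all continuous maps $\den\tau\to\den\beta$ and
$\den\beta\to\den\tau$ are approximable, for all arrow-free $\beta$.
Arrow-free types are good.  So is $\U(\beta\to\F\beta')$: maps out of it are
second-order, and maps into it are curryings of first-order maps.

We show by induction that every value type is good.  By \cite{CKL} and
Lemma~\ref{lem:cover}, the identity of a good type $\sigma$ is the supremum
of an increasing sequence $d_n\circ e_n$, where
$e_n:\den\sigma\to\den{\beta_n}$ and $d_n:\den{\beta_n}\to\den\sigma$ are
approximable and $\beta_n$ is arrow-free.  Applying the functors $\times$,
$\V$ and $\U\F$ gives such a sequence for a product, $\V$ type or $\U\F$
type with good components.  For $\U(\sigma\to\ct)$, take sequences
$d_n,e_n$ for $\sigma$ and $d'_n,e'_n$ for $\U\ct$.  The approximable maps
\[
 f\mapsto\eta\circ e'_n\circ f\circ d_n,\qquad
 g\mapsto(d'_n)^*\circ g\circ e_n
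\]
pass through the good type $\U(\beta_n\to\F\beta'_n)$, and their composites
increase to the identity.  In each case the identity of the compound type
is an increasing supremum of composites $D_n\circ E_n$ of approximable maps
through good types.  A continuous map $g$ to an arrow-free type is the
supremum of the maps $(g\circ D_n)\circ E_n$, so it is approximable.  Maps
from arrow-free types are treated symmetrically.

Now let $x=\den M\not\le y=\den N$ in $\den\tau$.  The continuous map
$\den\tau\to\den{\U\F\V\unit}$ that sends ${\downarrow}y$ to $\bot$ and
everything else to $\eta(\delta_\top)$ is approximable.  It violates the
inequality $\obs g(x)\le\obs g(y)$, which is preserved by directed suprema
in $g$.  So the denotation of some term violates it, and
$M\not\precsim N$.
\end{proof}

\section{Binary Suprema}
\label{sec:sup}

We work in $\LL+\kw{pifz}+\bigcirc$, with the lattice semantics.  Binary
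supremum is a directed supremum of definable maps, so a logical relation
cannot show that it is undefinable.  We argue operationally, as Plotkin did
for his existential quantifier \cite{Plotkin77}.

Let $u,v$ be variables of type $\U\F\tau$.  Let $\theta$ substitute
$\kw{thunk}\kw{produce}\Omega$ for $u$ and $\Omega$ for $v$.  It denotes the
environment $\rho_0$ with $\rho_0(u)=\up\bot=\den\tau$ and $\rho_0(v)=\bot$.
Write $\rho^-$ for $\rho[u\mapsto\bot]$.  Say that a term $K:\F\tau$ with
free variables among $u,v$ is \emph{narrow} if there is a $k$ such that,
whenever $\rho\ge\rho_0$ and $\den K\rho^-\neq\bot$, the set $\den K\rho$ is
the upward closure of at most $k$ points.

\begin{lemma}
\label{lem:narrow}
If $\den K\rho_0\neq\bot$, then $K$ is narrow.
\end{lemma}
\begin{proof}
Let $C_0=[\_][\bnd\_x{\kw{produce}\kw{ret}*}]$.  By \eqref{eq:adeq},
$C_0\cdot K\theta\vp1/2$ is derivable.  We prove the following by induction
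on derivations.  Let $C$ be a sequence of frames and $M$ a term, with free
variables among $u,v$ and with $C[M]:\F\tau$.  If
$C_0(C\theta)\cdot M\theta\vp1/2$ is derivable, then $C[M]$ is narrow.

All frames denote strict maps.  A frame whose hole has a $\V$ type has a
$\V$ type itself, so $M$ does not have a $\V$ type, and the rule for
$\oplus$ never applies.  If $M$ has an $\F$ type, then $C$ consists of
$\kw{to}$ frames, and so preserves $\emptyset$ and binary infima.

If $M=u$, then $\den{C[M]}\rho^-=\bot$ and the claim is vacuous.  The case
$M=v$ is excluded by \eqref{eq:adeq}.  Otherwise $M$ and $M\theta$ have the
same outermost constructor.
\begin{itemize}
\item If $C$ is empty and $M=\kw{produce}M'$, take $k=1$.  Any other step
  is the instance under $\theta$ of a step on $C\cdot M$.  It preserves
  the denotation in every environment, and the induction hypothesis
  applies.
\item If $M=\kw{abort}$, take $k=0$.  If $M=N\sqcap P$, add the bounds for
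  $C[N]$ and $C[P]$.
\item If $M=\bigcirc_{>b}M'$, then $\den M\rho_0=\top$ by \eqref{eq:adeq}.
  So the denotation of $C[M]$ equals that of $C[*]$ at every
  $\rho\ge\rho_0$, and is below it at $\rho^-$.  The bound for $C[*]$ works.
\item Let $M=\kw{pifz}M'\,N\,P$.  Say that $N$ is \emph{live} at $\rho$ if
  $\den{M'}\rho\in\{\bot,0\}$, and $P$ is live if $\den{M'}\rho\neq0$.  Then
  $\den{C[M]}\rho$ is the infimum of $\den{C[L]}\rho$ over the live branches
  $L$.  A branch that is live at $\rho\ge\rho_0$ is live at $\rho_0$ and at
  $\rho^-$.  So it suffices to show that $C[L]$ is narrow for each $L$ live
  at $\rho_0$, and to add the bounds.

  This is the induction hypothesis if the last rule has both branches as
  premises.  Otherwise the derivation pushes the frame
  $[\kw{ifz}\_\,N\theta\,P\theta]$.  Until that frame is contracted, the
  current term has type $\unit$, $\tint$ or a product type.  Hence only
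  steps and the rule for $\bigcirc$ apply, and they preserve the denotation
  of the guard.  The derivation is finite, so the frame is eventually
  contracted with the numeral $\den{M'}\rho_0$.  This yields a smaller
  derivation for the only branch live at $\rho_0$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}
\label{thm:sup}
Binary supremum, as an element of $\den{\U\F\tau\to\U\F\tau\to\F\tau}$, is
definable if and only if $\den\tau$ is finite, that is, if and only if
$\tau$ contains neither $\tint$ nor $\V$.
\end{theorem}
\begin{proof}
If $\tau$ contains neither, then $\den\tau$ and the displayed function space
are finite.  A basis of a finite poset contains all its elements, so
Theorem~\ref{thm:fa} applies.

Otherwise $\den\tau$ has arbitrarily large finite antichains, by induction
on types.  This is clear for $\tint$.  For $\V\sigma$, take $x\neq\bot$ and
the valuations $t\delta_x+(1-2t)\delta_\bot$ with $0\le t\le1/2$.  Each
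component of a product, the argument of $\F$, and the codomain of a function
space order-embed in the compound type.  The domain of a function space
embeds with its order reversed: send $x$ to the map that is $\bot$ on
${\downarrow}x$ and $\top$ elsewhere.

Suppose that $S$ defines binary supremum, and let $K=S\,u\,v$.  Then
$\den K\rho_0=\up\bot\neq\bot$, so $K$ is narrow, with some bound $k$.  Let
$Q$ be the upward closure of an antichain of $k+1$ points, and let
$\rho(u)=\rho(v)=Q$.  Then $\rho\ge\rho_0$ and
$\den K\rho^-=\den K\rho=Q$.  But $Q$ is not the upward closure of $k$ or
fewer points.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:concl}

Top elements are not needed for full abstraction in the presence of
demonic choice.  What $\kw{abort}$ provided was a way to ignore
inconsistent combinations of tests, and statistical selection achieves the
same without it.  Demonic choice itself is harder to remove: the
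Jung--Tix problem was not the only obstacle, since the purely
probabilistic language needs operators of order two.

Two questions remain.
\begin{enumerate}
\item The operators of Theorem~\ref{thm:second} are obtained abstractly,
  and we have given them no operational rules.  Is there a natural
  second-order primitive that can replace them?
\item By Theorem~\ref{thm:sup}, a map as simple as binary supremum on
  $\F\tint$ is undefinable.  Which primitives make every computable element
  definable?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{CKL} Y.~Chen, H.~Kou, Z.~Lyu.
Finite-valuation approximable structures: a solution to the Jung--Tix
problem of probabilistic powerdomains. Preprint, arXiv:2608.03073, 2026.
\bibitem{EPT} T.~Ehrhard, M.~Pagani, C.~Tasson.
Full abstraction for probabilistic PCF. \emph{J. ACM} 65(4), 2018.
\bibitem{ET} T.~Ehrhard, C.~Tasson.
Probabilistic call by push value. \emph{Log. Methods Comput. Sci.} 15(1),
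2019.
\bibitem{FM} J.~A. Fill, M.~Machida.
Stochastic monotonicity and realizable monotonicity.
\emph{Ann. Probab.} 29(2):938--978, 2001.
\bibitem{Gierz} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson,
M.~Mislove, D.~S. Scott. \emph{Continuous Lattices and Domains}.
Cambridge University Press, 2003.
\bibitem{GL12} J.~Goubault-Larrecq.
QRB-domains and the probabilistic powerdomain.
\emph{Log. Methods Comput. Sci.} 8(1), 2012.
\bibitem{GL15} J.~Goubault-Larrecq.
Full abstraction for non-deterministic and probabilistic extensions of
PCF~I: the angelic cases. \emph{J. Log. Algebr. Methods Program.} 84(1),
2015.
\bibitem{GL19} J.~Goubault-Larrecq.
A probabilistic and non-deterministic call-by-push-value language.
\emph{LICS}, 2019. Section numbers refer to arXiv:1812.11573.
\bibitem{GL827} J.~Goubault-Larrecq.
Fooling the parallel or tester with probability $8/27$.
arXiv:1903.12653, 2019.
\bibitem{Jones} C.~Jones.
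\emph{Probabilistic Non-Determinism}. PhD thesis, University of Edinburgh,
1990.
\bibitem{JT} A.~Jung, R.~Tix.
The troublesome probabilistic powerdomain.
\emph{Electron. Notes Theor. Comput. Sci.} 13, 1998.
\bibitem{Katsumata} S.~Katsumata.
A semantic formulation of $\top\top$-lifting and logical predicates for
computational metalanguage. \emph{CSL}, 2005.
\bibitem{Levy} P.~B. Levy.
Call-by-push-value: a subsuming paradigm. \emph{TLCA}, 1999.
\bibitem{Plotkin77} G.~D. Plotkin.
LCF considered as a programming language.
\emph{Theoret. Comput. Sci.} 5:223--255, 1977.
\bibitem{Plotkin78} G.~D. Plotkin.
$\mathbb T^\omega$ as a universal domain.
\emph{J. Comput. System Sci.} 17:209--236, 1978.
\bibitem{Sieber} K.~Sieber.
Reasoning about sequential functions via logical relations. In
\emph{Applications of Categories in Computer Science}, Cambridge University
Press, 1992.
\bibitem{Streicher} T.~Streicher.
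\emph{Domain-Theoretic Foundations of Functional Programming}.
World Scientific, 2006.
\bibitem{XSZ} X.~Xi, C.~Shen, D.~Zhao.
Probabilistic powerdomains of pointed FS-domains are FS-domains.
Preprint, arXiv:2610.25051, 2026.
\end{thebibliography}

\end{document}
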